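\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sRM}{\sigma_{\rm RM}}

\begin{document}

\title{Upper limits on ultra-high-frequency gravitational waves from graviton to photon conversion calibrated by Faraday rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive new direct upper limits on a stochastic background of gravitational waves (GWs) in the two bands first constrained with the ALPS, OSQAR and CAST experiments. For an isotropic turbulent magnetic field, we show that the variance of the Faraday rotation measure bounds the graviton to photon conversion probability from below, whatever the strength of the field. Published observations of galaxy clusters then give $h_c<2.7\times10^{-28}$ at $1.3\times10^{15}$~Hz and $h_c<(2.2-0.9)\times10^{-35}$ over $(5-12)\times10^{18}$~Hz, under stated assumptions on the cluster gas. These values improve on the laboratory limits by factors of about $200$ and more than $10^{7}$. We estimate that they improve on the limits from the Galactic magnetic field by factors of about $100$ and $50$. They are also about ten times below the limits from M87, once the conversion in that galaxy is integrated over solid angle.
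\end{abstract}

\section{Introduction}\label{sec:1}

Gravitational waves (GWs) have been observed only below a few kHz, but evaporating primordial black holes and decaying heavy particles could produce them at far higher frequencies \cite{review}. In the ultra-high-frequency (UHF) band, above 1~THz, the main search method is the conversion of gravitons into photons in a magnetic field \cite{Gertsenshtein,RS}. Ejlli, Ejlli, Cruise, Pisano and Grote \cite{Ejlli} applied it to the data of three axion experiments. They obtained the limits on the characteristic amplitude
\begin{equation}\label{eq:old}
h_c\lesssim 6\times10^{-26}\ \ \text{at }(2.7-14)\times10^{14}~{\rm Hz},\qquad
h_c\lesssim 5\times10^{-28}\ \ \text{at }(5-12)\times10^{18}~{\rm Hz}.
\end{equation}

Astrophysical fields convert much more efficiently than laboratory magnets. Their drawback is that the conversion probability depends on the strength and coherence length of the field, which are usually taken from a model or a simulation.

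In this work we replace these two quantities by one observable. Faraday rotation measures a line integral of the longitudinal field, and conversion measures a line integral of the transverse field. For isotropic turbulence, $\nabla\cdot\boldsymbol B=0$ links the two. The resulting lower bound on the conversion probability is most useful in the outskirts of galaxy clusters, where the rotation is still measurable, the plasma is thin and the sky is dark.

Several ingredients are known. The conversion probability was expressed through the magnetic power spectrum in Refs.~\cite{Meyer,Marsh}, and the rotation measure (RM) variance in Ref.~\cite{EV}. The use of RM data to fix the field is common in axion studies, and Ref.~\cite{Kraljic} considered the conversion of an axion background in the outskirts of Coma. Our contribution is the inequality \eqref{eq:main}, which eliminates the field between the two observables, and the GW limits that follow from it.

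Section~\ref{sec:2} reviews the existing limits and Sec.~\ref{sec:3} describes the data. We derive the new limits in Sec.~\ref{sec:4}, compare them with earlier work in Sec.~\ref{sec:5} and conclude in Sec.~\ref{sec:6}. The derivations are in two appendices. Formulae are in Lorentz--Heaviside units with $\hbar=c=1$ unless units are shown.

\section{Overview of existing amplitude upper limits}\label{sec:2}

Four kinds of conversion limit are relevant to the bands in Eq.~\eqref{eq:old}.

\begin{itemize}
\item[1)] Laboratory experiments

Besides Ref.~\cite{Ejlli}, underground dark matter and neutrino detectors have recently been used at X-ray frequencies and above \cite{Xe1,Xe2}. Their limits are weaker than the astrophysical ones.

\item[2)] The Milky Way

Ito, Kohri and Nakayama \cite{Ito} used the turbulent Galactic field. Lella et al.\ \cite{Lella} obtained stronger limits from the regular field over $10^{9}-10^{26}$~Hz. Reference~\cite{Ito} also gives results for assumed intergalactic fields, which we leave aside because those fields have not been measured.

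\item[3)] Galaxy clusters

Clusters were considered at radio and microwave frequencies in Refs.~\cite{PB,He}. The work closest to ours is that of Lecce et al.\ \cite{Lecce}, who combined simulated fields for Virgo with eROSITA and COMPTEL data and gained one to two orders of magnitude on Ref.~\cite{Lella}. They do not treat the optical band. Near $10^{19}$~Hz they use a $50''$ NuSTAR aperture, which they find less constraining than their wide-field data.

\item[4)] M87

Gupta et al.\ \cite{Gupta} quote gains of one to five orders of magnitude on the Galactic limits. Their conversion probability is computed along a single ray from the central black hole. We integrate it over solid angle in Sec.~\ref{sec:5}.
\end{itemize}

In these bands, every conversion limit based on a measured field corresponds to a density parameter $\Omega_{\rm gw}\gg1$, and so do ours. For a background that fills the Universe, the indirect bounds from the expansion rate and from nucleosynthesis remain stronger \cite{review}. What we improve is the direct limit.

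The second band in Eq.~\eqref{eq:old} corresponds to $21-50$~keV, while CAST records photons of a few keV. We treat both energy ranges.

\section{Cluster observations and their relevance to UHF GWs}\label{sec:3}

The rotation measure of a background radio source is
\begin{equation}
{\rm RM}=C\int n_e B_z\,dz,\qquad C=812~{\rm rad\,m^{-2}}\,({\rm cm^{-3}\,\mu G\,kpc})^{-1},
\end{equation}
where $n_e$ is the electron density. We need its dispersion $\sRM$, the density, and a ceiling $\I_{\max}$ on the photon brightness. Throughout, $\I=fI_f$ is the energy flux per solid angle and logarithmic frequency interval.

\begin{itemize}
\item[1)] Faraday rotation in the outskirts of Planck clusters

Osinga et al.\ \cite{Osinga} surveyed 124 massive Planck clusters at redshifts below 0.35. They analysed 610 polarised sources, of which 261 lie within the projected radius $R_{500}$ (the radius enclosing 500 times the critical density). Outside $R_{500}$ they find $\sRM=28\pm5$~rad\,m$^{-2}$, or $29\pm6$~rad\,m$^{-2}$ for background sources alone. These values are corrected for the Galaxy, for noise, for redshift and for an extrinsic scatter of 9~rad\,m$^{-2}$. We use the smaller of the two one-sided 95\% lower limits,
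\begin{equation}\label{eq:sigma}
\sRM\ge 19~{\rm rad\,m^{-2}}.
\end{equation}

\item[2)] Gas density in Planck clusters

The mean X-ray profile \cite{Ghirardini} has $n_e(R_{500})\simeq1.4\times10^{-4}(H/H_0)^2$~cm$^{-3}$, where $H$ is the Hubble rate at the cluster redshift. It falls faster than $r^{-2}$ further out. Since $(H/H_0)^2\le1.44$ in the sample, we take
\begin{equation}\label{eq:n}
n_e(r)\le n_*\,(r/R_{500})^{-2}\quad\text{for }r\ge R_{500},\qquad n_*=2\times10^{-4}~{\rm cm^{-3}}.
\end{equation}

\item[3)] Ultraviolet and optical brightness

One photon unit, 1~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$\,\AA$^{-1}$, equals $1.99\times10^{-11}$~W\,m$^{-2}$\,sr$^{-1}$. The entire diffuse near-ultraviolet (NUV) background mapped by GALEX at the Galactic poles is about 600 units \cite{Akshaya}. We take 1000 units as the ceiling. A signal of this size would nearly triple the sky brightness around the clusters in these maps, which include Coma.

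In the far ultraviolet (FUV), stacked Planck clusters at redshifts below 0.3 show a central excess of $12\pm2.3$ units over blank fields, which falls to the background level at about 1~Mpc \cite{Welch}. We take 16 units for the outskirts.

In the $r$ band, stacked DES clusters have a diffuse brightness of 30~mag\,arcsec$^{-2}$, or 0.7~nW\,m$^{-2}$\,sr$^{-1}$, at 1~Mpc \cite{Zhang}. These clusters are lighter than the Planck ones. We allow a factor of ten for the difference and regard the resulting limit as indicative only.

\item[4)] Soft X-ray brightness

The observed spectra near $R_{500}$ are described by thermal emission with $kT\lesssim7$~keV \cite{Ghirardini}, so the thermal formula summarises the measured brightness. Bremsstrahlung at such temperatures gives $\I\le5.5\times10^{-24}\,{\rm erg\,cm^3\,s^{-1}}\int n_e^2dz/4\pi$ at any frequency \cite{RL}. Nearby clusters are the brightest. For these, with $R_{500}\le1.5$~Mpc,
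\[
\int n_e^2dz\le\frac{\pi}{2}\,n_e^2(R_{500})\,R_{500}\simeq1.5\times10^{17}~{\rm cm^{-5}}.
\]
This gives 0.07~nW\,m$^{-2}$\,sr$^{-1}$, which we round up to 0.1.

\item[5)] The Coma cluster

Bonafede et al.\ \cite{Bonafede} use the profile $n_e=n_0(1+r^2/r_c^2)^{-9/8}$, with $n_0=3.44\times10^{-3}$~cm$^{-3}$ and $r_c=291$~kpc. For the background source 5C4.42, at a projected radius of 1250~kpc ($45'$), they measure $\sRM=36\pm11$~rad\,m$^{-2}$.

Wik et al.\ \cite{Wik} searched the Swift BAT survey for non-thermal emission from Coma with photon index 2. Their spatial templates include uniform discs with radii from $25'$ to $60'$. The weakest of their 90\% limits is $4.2\times10^{-12}$~erg\,cm$^{-2}$\,s$^{-1}$ in $20-80$~keV.
\end{itemize}

\section{Minimum detectable GW amplitude}\label{sec:4}

We consider an isotropic, unpolarised and stationary background produced beyond the clusters, and define $h_c$ as in Ref.~\cite{Ejlli}. Appendix~\ref{app:A} shows that a line of sight with conversion probability $P$ has photon brightness $P\,\I_{\rm gw}$, where $\I_{\rm gw}=f^2h_c^2/16G$. A ceiling $\I_{\max}$ therefore excludes amplitudes above
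\begin{equation}\label{eq:hmin}
h_c^{\min}=\frac1f\sqrt{\frac{16G\,\I_{\max}}{P}}
=6.30\times10^{-18}\left(\frac{1~{\rm Hz}}{f}\right)
\sqrt{\frac{1}{P}\,\frac{\I_{\max}}{1~{\rm W\,m^{-2}\,sr^{-1}}}}\,.
\end{equation}
The probability is controlled by a coupling $g$ and by the plasma phase mismatch $\Delta$:
\begin{equation}
g=4\pi G=\frac{7.87\times10^{-19}}{(\mu{\rm G\,kpc})^{2}},\qquad
\Delta=\frac{\omega_{\rm pl}^2}{2\omega}=2.61\times10^{19}\left(\frac{n_e}{\rm cm^{-3}}\right)\left(\frac{1~\rm Hz}{f}\right){\rm kpc^{-1}} .
\end{equation}

We make the following assumptions about the gas.
\begin{itemize}
\item[(A1)] The field has zero mean and is statistically isotropic. Its local energy spectrum $E(k)$ vanishes below $k_0=2\pi/\Lambda$, and both $E$ and $n_e$ vary slowly over a correlation length. We take $\Lambda=300$~kpc, about nine times the outer scale fitted in Coma \cite{Bonafede}.
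\item[(A2)] The cluster RM arises in the diffuse gas whose density is measured in X-rays.
\item[(A3)] Where $\Delta>k_0$, the spectrum is no steeper than Kolmogorov's up to $k=2\Delta$. That is, $k^{5/3}E(k)$ is non-decreasing for $k\le2\Delta$.
\end{itemize}
Assumption (A3) plays no role in the X-ray limits. In the NUV it concerns wavelengths down to 0.8~kpc.

Under (A1)--(A3), Appendix~\ref{app:B} shows that the mean conversion probability along a line of sight obeys
\begin{equation}\label{eq:main}
P\ \ge\ g\left(\frac{\sRM}{C\,n_{\max}}\right)^2F\!\left(\frac{\Delta_{\max}}{k_0}\right),
\qquad F(x)=\min\{1,\,x^{-5/3}\}.
\end{equation}
Here $n_{\max}$ and $\Delta_{\max}$ are the largest values on that line. Neither the field strength nor its radial profile appears. For $\Delta_{\max}\le k_0$ the shape of the spectrum drops out as well.

\subsection{Optical and ultraviolet}

Let $a\ge1$ be the projected radius in units of $R_{500}$, so that $n_{\max}\le n_*a^{-2}$. Define
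\[
x_*=\frac{\Delta(n_*)}{k_0}=\left(\frac{2.49\times10^{17}~{\rm Hz}}{f}\right)\left(\frac{\Lambda}{300~\rm kpc}\right).
\]
The photometry requires $P(a)\,\I_{\rm gw}\le\I_{\max}$ at each $a$. We insert this into Eq.~\eqref{eq:main}, solve for $\sRM^2(a)$ and average over the radio sources:
\begin{equation}\label{eq:avg}
\sRM^2\le\frac{C^2n_*^2}{g}\,\frac{\I_{\max}}{\I_{\rm gw}}
\left\langle\frac{a^{-4}}{F(x_*a^{-2})}\right\rangle .
\end{equation}
Hence Eq.~\eqref{eq:hmin} holds with $P$ replaced by
\begin{equation}
P_{\rm eff}=\frac{P_0}{\langle a^{-4}/F(x_*a^{-2})\rangle},\qquad
P_0=g\left(\frac{\sRM}{Cn_*}\right)^2\ge1.08\times10^{-14},
\end{equation}
where we used Eqs.~\eqref{eq:sigma} and \eqref{eq:n}.

The averaged function decreases with $a$, so the least favourable case has the sources as close to $a=1$ as possible. The radio pointings are centred on the clusters, and we therefore take the surface density of sources outside $R_{500}$ to be at most its mean value inside. In the least favourable case the 349 outer sources then fill the annulus $1\le a\le a_1$ uniformly, with $a_1^2=610/261=2.34$. It follows that
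\begin{equation}
\langle a^{-p}\rangle\le\frac{2}{p-2}\,\frac{1-a_1^{2-p}}{a_1^2-1}
=\begin{cases}0.428,&p=4,\\ 0.251,&p=22/3.\end{cases}
\end{equation}

At optical frequencies $x_*\gg a_1^2$, and the averaged function is $x_*^{5/3}a^{-22/3}$ on this annulus. We obtain
\begin{align}
P_{\rm eff}&\ge4.3\times10^{-18}\left(\frac{f}{10^{15}~\rm Hz}\right)^{5/3}\left(\frac{300~\rm kpc}{\Lambda}\right)^{5/3},\\
h_c^{\min}&=9.6\times10^{-29}\left(\frac{\I_{\max}}{\rm nW\,m^{-2}\,sr^{-1}}\right)^{1/2}
\left(\frac{10^{15}~\rm Hz}{f}\right)^{11/6}\left(\frac{\Lambda}{300~\rm kpc}\right)^{5/6}.\label{eq:opt}
\end{align}
Table~\ref{tab:1} lists the results, which refer to spectra that are smooth across each filter. The NUV point lies inside the first band of Eq.~\eqref{eq:old}. Reference~\cite{Ejlli} takes the signal to be spread evenly over its band. For a background of constant $h_c$ over that band, the NUV value is likewise a limit on the whole band.

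\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Data & $f$ (Hz) & $\I_{\max}$ (W\,m$^{-2}$\,sr$^{-1}$) & $P$ or $P_{\rm eff}$ & $h_c^{\min}$\\ \hline
DES $r$ (indicative) & $4.7\times10^{14}$ & $7\times10^{-9}$ & $1.2\times10^{-18}$ & $1\times10^{-27}$\\
GALEX NUV & $1.3\times10^{15}$ & $2\times10^{-8}$ & $6.7\times10^{-18}$ & $2.7\times10^{-28}$\\
GALEX FUV & $1.95\times10^{15}$ & $3.2\times10^{-10}$ & $1.3\times10^{-17}$ & $1.6\times10^{-29}$\\
Soft X-rays & $1\times10^{18}$ & $1\times10^{-10}$ & $2.5\times10^{-14}$ & $4.0\times10^{-34}$\\
Coma, BAT & $5\times10^{18}$ & $5.6\times10^{-12}$ & $1.9\times10^{-14}$ & $2.2\times10^{-35}$\\
Coma, BAT & $1.2\times10^{19}$ & $5.6\times10^{-12}$ & $1.9\times10^{-14}$ & $9\times10^{-36}$\\ \hline
\end{tabular}
\caption{Brightness ceilings, lower bounds on the conversion probability and the resulting upper limits on the GW amplitude.}
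\label{tab:1}
\end{table}

\subsection{X-rays}

For $f\ge2.5\times10^{17}$~Hz we have $F=1$ in the outskirts, so $P_{\rm eff}\ge P_0/0.428=2.5\times10^{-14}$. The soft X-ray ceiling then gives $h_c^{\min}=4.0\times10^{-16}\,{\rm Hz}/f$ at photon energies of a few keV.

Above 20~keV the thermal emission is weak, and Coma gives a stronger limit. At its centre $\Delta\le0.0186$~kpc$^{-1}$, which is below $k_0=0.0209$~kpc$^{-1}$, so $F=1$ on every line of sight. Towards 5C4.42 the largest density is $1.22\times10^{-4}$~cm$^{-3}$. We lower the measured dispersion to its one-sided 95\% limit, 17.9~rad\,m$^{-2}$, and subtract the extrinsic scatter of 9~rad\,m$^{-2}$ in quadrature. This leaves 15.5~rad\,m$^{-2}$, and Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:Pcoma}
P\ge1.9\times10^{-14}.
\end{equation}
This is close to the value found independently from the Planck sample.

To extend Eq.~\eqref{eq:Pcoma} inwards we need one more assumption.
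\begin{itemize}
\item[(A4)] In Coma, the product of $\langle B^2\rangle$ and the correlation length is a non-increasing function of radius.
\end{itemize}
Then Eq.~\eqref{eq:Pcoma} holds over the whole disc of radius $45'$ (Appendix~\ref{app:B}), whose solid angle is $5.38\times10^{-4}$~sr. The signal is a uniform disc plus a non-negative remainder, which we discard. A constant $\Omega_{\rm gw}$ gives this disc photon index 2, so the limit of Ref.~\cite{Wik} applies:
\[
\I_{\max}=\frac{4.2\times10^{-15}~{\rm W\,m^{-2}}}{\ln4\times5.38\times10^{-4}~{\rm sr}}=5.6\times10^{-12}~{\rm W\,m^{-2}\,sr^{-1}}.
\]
Equation~\eqref{eq:hmin} now yields
\begin{equation}\label{eq:hard}
h_c^{\min}=1.1\times10^{-35}\left(\frac{10^{19}~\rm Hz}{f}\right),\qquad 4.8\times10^{18}~{\rm Hz}\le f\le1.9\times10^{19}~{\rm Hz}.
\end{equation}
This corresponds to $h_0^2\Omega_{\rm gw}\simeq7\times10^3$, with $H_0=100h_0$~km\,s$^{-1}$\,Mpc$^{-1}$. The RM enters at its 95\% limit and the X-ray flux at its 90\% limit. Given the assumptions, the joint statistical confidence is therefore at least 85\%.

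\subsection{Checks and systematic uncertainties}

The two main results can be checked without Eq.~\eqref{eq:main}, by using the best-fit Coma model of Ref.~\cite{Bonafede}. It has $\langle B^2\rangle=(4.7~\mu{\rm G})^2\,n_e/n_0$ and $E=Ak^{-5/3}$ for wavelengths between 2 and 34~kpc, so that $A=0.255\,\langle B^2\rangle\,{\rm kpc}^{-2/3}$. The probability is $g\int W(\Delta)\,dz$, with $W$ given by Eq.~\eqref{eq:W}.

In hard X-rays, $W\simeq W(0)=88\,(n_e/n_0)~\mu{\rm G^2\,kpc}$. At impact parameter $b$ this gives
\[
P=5.4\times10^{-14}\,(1+b^2/r_c^2)^{-5/8}.
\]
The mean over the $45'$ disc is $1.6\times10^{-14}$, close to Eq.~\eqref{eq:Pcoma}. Using the edge value, $8.5\times10^{-15}$, would weaken Eq.~\eqref{eq:hard} by a factor of 1.5.

At $1.3\times10^{15}$~Hz, $W(\Delta)$ rises from $0.058~\mu{\rm G^2\,kpc}$ at $r=1.5$~Mpc to $0.11~\mu{\rm G^2\,kpc}$ at 2~Mpc. Every ray with $b\le1.5$~Mpc travels at least 1~Mpc in this shell, so $P\ge4.5\times10^{-17}$. This is nearly seven times the value in Table~\ref{tab:1}. The check extends the model in radius, but it keeps the 2~kpc cutoff and so does not rely on (A3).

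The main uncertainty is (A2). Stacked X-ray data suggest no strong clumping out to $3R_{500}$ \cite{Lyskova}, but in simulations galaxies contribute a growing share of the RM at large radii \cite{Berlok}. If only a fraction $\xi$ of the variance arises in diffuse gas, all limits weaken by $\xi^{-1/2}$. If that gas is denser than assumed, the X-ray limits scale as $n_e$ and the ultraviolet limits as $n_e^{11/6}$.

The cool-core and non-cool-core subsamples of Ref.~\cite{Osinga} each have a central value of 17~rad\,m$^{-2}$, which would weaken Eq.~\eqref{eq:opt} by 12\%. An outer scale of 1~Mpc would weaken it by a factor of 2.7.

\section{Comparison with earlier limits and prospects}\label{sec:5}

The earlier astrophysical limits are published as curves. To compare them on a common footing, we insert the benchmark parameters of those papers into Eq.~\eqref{eq:hmin}. The astrophysical entries in Table~\ref{tab:2} are therefore our estimates.

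For the Milky Way, Ref.~\cite{Lella} gives $P=7.8\times10^{-17}$ in the coherent regime, and the X-ray background near 30~keV is about $7\times10^{-11}$~W\,m$^{-2}$\,sr$^{-1}$. In the NUV the same treatment gives $P\simeq2gB^2/\Delta^2=4\times10^{-23}$ for $B=1~\mu$G and $n_e=10^{-2}$~cm$^{-3}$. We combine this with an extragalactic brightness of 3~nW\,m$^{-2}$\,sr$^{-1}$.

For M87, Ref.~\cite{Gupta} uses two zones. The outer one is a uniform field of $10~\mu$G over 40~kpc, which gives $P\simeq1.2\times10^{-13}$ in hard X-rays and $P\le8\times10^{-21}$ in the NUV. The inner one has a field of order 1~G within $10^4$ Schwarzschild radii, or 6~pc. It is reported to raise $P$ by four to six orders of magnitude, and the raised probability is then multiplied by a single area factor.

For an isotropic background, however, the flux is $\I_{\rm gw}\int P\,d\Omega$. The inner zone subtends $4\times10^{-13}$~sr, only $2\times10^{-8}$ of the 40~kpc disc, and rays that miss it gain nothing. The curves of Ref.~\cite{Gupta}, which taken at face value can lie below ours, must be corrected for this.

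In hard X-rays the model has $\int B\,dr\simeq4\times10^3~\mu$G\,kpc, so $P\lesssim5\times10^{-11}$ on any ray and the inner zone contributes at most $2\times10^{-23}$~sr. The outer zone contributes $2.2\times10^{-20}$~sr within the $50''$ NuSTAR aperture used in Ref.~\cite{Lecce}. In the NUV we grant the inner zone the full reported gain of $10^6$, and the two zones together contribute about $5\times10^{-27}$~sr. We compare these with a nuclear flux of $10^{-15}$~W\,m$^{-2}$ per logarithmic interval, the order observed \cite{Wong,EHT}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $1.3\times10^{15}$~Hz & $8\times10^{18}$~Hz\\ \hline
Laboratory, as quoted in \cite{Ejlli} & $6\times10^{-26}$ & $5\times10^{-28}$\\
Milky Way, parameters of \cite{Lella} & $4\times10^{-26}$ & $7\times10^{-34}$\\
M87, model of \cite{Gupta} integrated over solid angle & $2\times10^{-27}$ & $1.7\times10^{-34}$\\
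This work & $2.7\times10^{-28}$ & $1.4\times10^{-35}$\\ \hline
\end{tabular}
\caption{Upper limits on $h_c$ at one frequency in each band of Eq.~\eqref{eq:old}.}
\label{tab:2}
\end{table}

At a few keV the relevant comparison is with the eROSITA limit of Ref.~\cite{Lecce}. Its benchmark of $0.1~\mu$G over 1~Mpc gives $P\simeq8\times10^{-15}$. With the cosmic X-ray background alone as the ceiling, this gives $h_c\simeq4\times10^{-34}$ at $10^{18}$~Hz, equal to our value. The ceiling actually used there also contains the instrumental background, so our limit is probably the stronger one, but we do not claim a definite gain in this range.

Two further steps need no new instrument. A NUV stack of Planck clusters as deep as the FUV one would improve the NUV limit by a factor of eight. RM measurements in narrow radial bins would lower $n_{\max}$, to which Eq.~\eqref{eq:main} is most sensitive.

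\section{Conclusions}\label{sec:6}

The Faraday rotation produced by isotropic turbulence implies a minimum rate of graviton to photon conversion in the same gas. Applied to galaxy clusters, this gives $h_c<2.7\times10^{-28}$ at $1.3\times10^{15}$~Hz and $h_c<(2.2-0.9)\times10^{-35}$ over $(5-12)\times10^{18}$~Hz. It also gives $h_c<1.6\times10^{-29}$ at $1.95\times10^{15}$~Hz and $h_c<4\times10^{-34}$ at $10^{18}$~Hz.

The limits apply to extragalactic backgrounds and are conditional on (A1)--(A4). To our knowledge, the first two are the strongest conversion limits at these frequencies that rest on measured fields and account for the solid angle of the converting region. They do not reach the cosmological bounds on the GW energy density.

\appendix

\section{Propagation of GWs in an inhomogeneous magnetised plasma}\label{app:A}

We start from the standard mixing equations \cite{RS}, in the conventions of Ref.~\cite{Ejlli}, with $\kappa^2=16\pi G$. At the frequencies considered, Faraday rotation, vacuum birefringence and absorption of the converted photons in the cluster are negligible. After the common factor $e^{i\omega z}$ is removed, the photon amplitudes obey
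\begin{align}
\partial_zA_x&=-i\Delta A_x-\tfrac{\kappa}{2}\,(B_xh_\times-B_yh_+),\\
\partial_zA_y&=-i\Delta A_y+\tfrac{\kappa}{2}\,(B_yh_\times+B_xh_+).
\end{align}
Since $P\ll1$, the GW amplitudes can be held constant. Define
\begin{equation}
\phi(z)=\int^z\Delta\,dz',\qquad \alpha_j=\frac{\kappa}{2}\int B_j\,e^{i\phi}\,dz .
\end{equation}
With no incoming photons, the outgoing amplitudes are
\begin{equation}
A_xe^{i\phi}=-\alpha_xh_\times+\alpha_yh_+,\qquad A_ye^{i\phi}=\alpha_yh_\times+\alpha_xh_+ .
\end{equation}
In an unpolarised background, $h_\times$ and $h_+$ are uncorrelated and carry equal power. The converted fraction is then
\begin{equation}\label{eq:Born}
P=|\alpha_x|^2+|\alpha_y|^2=g\sum_{j=x,y}\left|\int B_j\,e^{i\phi}\,dz\right|^2 .
\end{equation}

The field varies on scales far above the Fresnel length, so each photon keeps the direction and frequency of its graviton. Both then redshift in the same way, and the observed brightnesses obey $\I_\gamma=P\,\I_{\rm gw}$ along each ray. Strictly, $P$ is evaluated at the frequency in the cluster frame. Our lower bound is non-decreasing in frequency, so using the observed frequency is conservative.

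The GW energy density per logarithmic frequency interval is $\omega^2h_c^2/\kappa^2$ \cite{Ejlli}. Dividing by $4\pi$ gives
\begin{equation}
\I_{\rm gw}=\frac{f^2h_c^2}{16G}=2.52\times10^{34}\left(\frac{f}{1~\rm Hz}\right)^2h_c^2\ \ {\rm W\,m^{-2}\,sr^{-1}},
\end{equation}
and Eq.~\eqref{eq:hmin} follows.

\section{Lower bound on the conversion probability from Faraday rotation}\label{app:B}

For an isotropic, divergence-free field, the symmetric part of the local correlation tensor is
\begin{equation}
\mathcal C_{ij}(\boldsymbol s)=\int d^3k\,\frac{E(k)}{8\pi k^2}\left(\delta_{ij}-\frac{k_ik_j}{k^2}\right)e^{i\boldsymbol k\cdot\boldsymbol s},
\qquad\int_0^\infty E\,dk=\langle B^2\rangle .
\end{equation}
A helical part is antisymmetric and does not enter below. We do not assume Gaussian statistics.

Integrating along the line of sight against $e^{iqs}$ produces $2\pi\delta(k_z+q)$. On that plane $d^2k_\perp=2\pi k\,dk$ with $k\ge|q|$. For $q\ge0$ we therefore have
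\begin{align}
\int \mathcal C_{zz}\,e^{iqs}ds&=\frac\pi2\int_q^\infty\frac{E(k)}{k}\left(1-\frac{q^2}{k^2}\right)dk,\label{eq:long}\\
\int(\mathcal C_{xx}+\mathcal C_{yy})\,e^{iqs}ds&=\frac\pi2\int_q^\infty\frac{E(k)}{k}\left(1+\frac{q^2}{k^2}\right)dk\equiv W(q).\label{eq:W}
\end{align}
The two expressions coincide at $q=0$. Their common value $W(0)$ is $\langle B^2\rangle/3$ times the correlation length.

We now average ${\rm RM}^2$ and Eq.~\eqref{eq:Born}, writing each double integral in terms of a midpoint $z$ and a separation $s$. By (A1) we may replace $n_e(z+s/2)\,n_e(z-s/2)$ by $n_e^2(z)$, and $\phi(z+s/2)-\phi(z-s/2)$ by $s\Delta(z)$. This is the usual local approximation \cite{EV}. The first-order gradient terms cancel by symmetry, so the error is of second order in the ratio of the correlation length to the scale of the cluster. We obtain
\begin{equation}\label{eq:two}
\sRM^2=C^2\int n_e^2(z)\,W(0;z)\,dz,\qquad
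P=g\int W(\Delta(z);z)\,dz .
\end{equation}
The photometric apertures contain many correlation areas, so they measure this mean probability.

We next show that
\begin{equation}\label{eq:lemma}
W(\Delta)\ge F(\Delta/k_0)\,W(0).
\end{equation}
By Eq.~\eqref{eq:W}, any spectrum supported on $k\ge\Delta$ has $W(\Delta)\ge W(0)$. This settles the case $\Delta\le k_0$.

Let $\Delta>k_0$. By (A3), $k^{5/3}E(k)$ is a positive superposition of step functions on $k\le2\Delta$. Hence $E$ is the sum of a part supported above $2\Delta$ and a positive superposition of the spectra
\[
E_{k_1}(k)=k^{-5/3}\quad\text{for }k_1\le k\le2\Delta,\qquad k_0\le k_1\le2\Delta,
\]
each of which vanishes elsewhere. Since $W$ is linear in $E$, it suffices to check each piece. The part above $2\Delta$ and the pieces with $k_1\ge\Delta$ are covered by the previous paragraph. For $k_1<\Delta$,
\begin{align}
W(\Delta)&=\frac{3\pi}{10}\,\Delta^{-5/3}\left[1-2^{-5/3}+\frac{5}{11}\left(1-2^{-11/3}\right)\right],\\
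W(0)&\le\frac{3\pi}{10}\,k_1^{-5/3}\le\frac{3\pi}{10}\,k_0^{-5/3}.
\end{align}
The bracket equals 1.10, so $W(\Delta)/W(0)\ge(k_0/\Delta)^{5/3}$. This proves Eq.~\eqref{eq:lemma}.

The function $F$ is non-increasing and $W(0;z)\ge0$. Equations~\eqref{eq:two} and \eqref{eq:lemma} therefore give
\begin{equation}\label{eq:chain}
P\ \ge\ g\,F\!\left(\frac{\Delta_{\max}}{k_0}\right)\int W(0;z)\,dz
\ \ge\ g\,F\!\left(\frac{\Delta_{\max}}{k_0}\right)\frac{\sRM^2}{C^2n_{\max}^2},
\end{equation}
which is Eq.~\eqref{eq:main}. Equality holds for uniform density as $\Delta\to0$, so the constant cannot be improved.

Finally, (A4) states that $W(0;r)$ is non-increasing in $r$. Then $\int W(0;\sqrt{b^2+z^2})\,dz$ is non-increasing in the impact parameter $b$. When $F=1$, a lower bound on the middle term of Eq.~\eqref{eq:chain} at one value of $b$ thus holds at all smaller $b$, as used for Coma.

\end{document}
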